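\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}

\title{Brauer groups of affine cubic surfaces via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alfaraj's theorem describing, as a Galois module, the geometric Brauer group of a smooth cubic surface with a singular hyperplane section removed. Poincar\'e duality expresses this group through the first cohomology of the removed curve. The Galois action is then given by the sign of a permutation of two or three objects. No Gysin sequences or residue maps are needed.
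\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To apply the Brauer--Manin obstruction to integral points on an affine variety $U$, one needs to know its Brauer group. The transcendental part of this group embeds in the Galois invariants of $\Br(\ol U)$, so a natural first step is to find $\Br(\ol U)$ together with its Galois action.

For affine cubic surfaces the answer depends on the curve at infinity. Colliot-Th\'el\`ene and Wittenberg \cite{CTW} and Bright and Lyczak \cite{BL} consider surfaces for which this curve is smooth. For Markoff surfaces it is a triangle of rational lines; their Brauer groups were computed by Loughran and Mitankin \cite{LM} and by Colliot-Th\'el\`ene, Wei, and Xu \cite{CTWX}. Alfaraj treated every singular hyperplane section, with the following result.

\begin{thm}[{\cite[Theorem 1.1]{Alf}}]\label{thm:main}
Let $X$ be a smooth cubic surface over a field $k$ of characteristic $0$, and let $U$ be the complement in $X$ of a singular hyperplane section $H$. Below, $d$ denotes a non-square in $k$ and $M_d:=(\Ind_{k(\sqrt d)/k}\Z)/\Z$. There are the following isomorphisms of $\Gal(\ol k/k)$-modules.
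\begin{enumerate}[label=(\roman*),itemsep=4pt,topsep=4pt]
\item If $H$ consists of a line $\ell$ and a smooth conic $C$ over $k$, then
\[
\Br(\ol U)\cong
\begin{cases}
0, & \text{if $\ell$ and $C$ are tangent,}\\
\Q/\Z(-1), & \text{if $\ell\cap C$ consists of two $k$-points,}\\
\varinjlim M_d/nM_d(-1), & \text{if $\ell\cap C\cong\operatorname{Spec}k(\sqrt d)$.}
\end{cases}
\]
\item If $H$ is geometrically irreducible, then
\[
\Br(\ol U)\cong
\begin{cases}
0, & \text{if $H$ has a cusp,}\\
\Q/\Z(-1), & \text{if $H$ has a split node,}\\
\varinjlim M_d/nM_d(-1), & \text{if $H$ has a node with splitting field $k(\sqrt d)$.}
\end{cases}
\]
\item If $\ol H$ consists of three lines with splitting field $L$, then $\Br(\ol U)=0$ when they meet at an Eckardt point, and otherwise
\[
\Br(\ol U)\cong
\begin{cases}
\Q/\Z(-1), & \text{if $[L:k]\in\{1,3\}$,}\\
\varinjlim M_d/nM_d(-1), & \text{if $k(\sqrt d)\subset L$.}
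\end{cases}
\]
\end{enumerate}
\end{thm}

The aim of this note is to prove Theorem \ref{thm:main} more simply. The only complete proof that we know of is the one in \cite[\S3]{Alf}, which extends the method of \cite[Proposition 2.4]{LM}. It cuts $H$ into smooth pieces, in a different way for each type, and applies Gysin sequences to them. For a triangle, this requires a compatibility between the residue maps on a line and on the surface, which is proved using the transitivity of purity. The Galois action is then recovered from explicit formulas for the residues.

We keep $H$ in one piece. The exact sequence for cohomology with compact support holds whatever the singularities of the boundary, and dualising it once gives
\[
\Br(\ol U)[n]\cong\Hom\bigl(\Ho^1(\ol H,\Z/n),\,\Z/n(-1)\bigr)
\]
for all types at the same time, Galois action included (Lemma \ref{lem:dual}). The right-hand side is read off from the normalisation of $H$. The one substantial input is Poincar\'e duality for smooth surfaces, which \cite{Alf} also uses for $X$ and which we apply to $U$ as well.

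The individual ingredients are not new. The Kummer argument in Lemma \ref{lem:dual} is the one in \cite[Proposition 2.4]{LM} and \cite[\S3.2]{Alf}, and the rest of that lemma is an \'etale form of classical Alexander--Lefschetz duality. Over an algebraically closed field, the link between Brauer classes and cycles in the graph of the boundary goes back to the residue sequence of Artin and Mumford \cite{AM} and to Ford \cite{Ford92}, who studied singular cubics in $\mathbb P^2$ in \cite{Ford95}. Describing a singular curve by its components, singular points, and branches is standard; see, for example, Harpaz and Skorobogatov \cite{HS}. Recently, Tian and Wei \cite[\S5]{TW} used the Picard group of the boundary, a split triangle, to compute the Brauer groups of generalised Markoff surfaces. Their viewpoint is close to ours, since $\Ho^1(\ol H,\mu_n)=\Pic(\ol H)[n]$. Our proof does not rely on any result of these papers.

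\medskip
\noindent\textbf{Notation.} Throughout, $k$ has characteristic $0$, $\Gamma_k:=\Gal(\ol k/k)$, and a bar denotes base change to $\ol k$. Cohomology is \'etale, $\Br(Y):=\Ho^2(Y,\mathbb G_m)$, and $n$ is a positive integer. We put $\Z/n(-1):=\Hom(\mu_n,\Z/n)$; this is the $n$-torsion of $\Q/\Z(-1)$. Given a $\Gamma_k$-module $A$ and a character $\varepsilon\colon\Gamma_k\to\{\pm1\}$, we write $A\otimes\varepsilon$ for $A$ with its action multiplied by $\varepsilon$. The module $M_d$ is the group $\Z$ with $g\in\Gamma_k$ acting by $\chi_d(g):=g(\sqrt d)/\sqrt d$, so that
\begin{equation}\label{eq:Md}
\varinjlim M_d/nM_d(-1)=\Q/\Z(-1)\otimes\chi_d .
\end{equation}

\section{The Brauer group over \texorpdfstring{$\ol k$}{the algebraic closure}}

We first recall Poincar\'e duality and compute the first cohomology of a curve with rational components (Lemma \ref{lem:curve}). We then relate $\Br(\ol U)$ to the curve $H$ (Lemma \ref{lem:dual}) and go through the three cases.

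\subsection{Preliminaries}

We use duality in the following form.

\begin{thm}[Poincar\'e duality; {\cite[VI, \S11]{Milne}, \cite[Exp.~XVIII]{SGA4}}]\label{thm:PD}
Let $Y$ be a smooth geometrically integral quasi-projective surface over $k$. Cup product and the trace map define a perfect $\Gamma_k$-equivariant pairing of finite groups
\[
\Ho^2(\ol Y,\mu_n)\times\Ho^2_c(\ol Y,\Z/n)\longrightarrow\Ho^4_c(\ol Y,\mu_n)\cong\Z/n(-1).
\]
For a dense open immersion $j\colon V\hookrightarrow Y$, the restriction map $j^*$ on $\Ho^2(-,\mu_n)$ is the transpose of extension by zero $j_!\colon\Ho^2_c(\ol V,\Z/n)\to\Ho^2_c(\ol Y,\Z/n)$.
\end{thm}

Let $D$ be a reduced projective curve over $k$. Let $\nu\colon N\to\ol D$ be the normalisation and let $S$ be the set of singular points of $\ol D$. The elements of the finite $\Gamma_k$-set $B:=\nu^{-1}(S)$ are the \emph{branches} of $\ol D$. We call a function $f\colon B\to\Z/n(-1)$ \emph{balanced} if its values sum to zero over the branches above each point of $S$, and also over the branches on each component of $N$. The group $\Gamma_k$ acts on balanced functions by $(gf)(b)=g(f(g^{-1}b))$.

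\begin{lem}\label{lem:curve}
If every component of $N$ is isomorphic to $\mathbb P^1$, then
\[
\Hom\bigl(\Ho^1(\ol D,\Z/n),\,\Z/n(-1)\bigr)
\]
is isomorphic to the $\Gamma_k$-module of balanced functions on $B$.
\end{lem}

\begin{proof}
View $S$ and $B$ as reduced schemes, with their finite maps $\iota\colon S\to\ol D$ and $\beta\colon B\to\ol D$. Consider the sequence of sheaves on $\ol D$
\[
0\to\Z/n\to\nu_*(\Z/n)\oplus\iota_*(\Z/n)\to\beta_*(\Z/n)\to0,
\]
where the map to $\beta_*(\Z/n)$ is the difference of the two pullbacks. It is exact away from $S$, where $\nu$ is an isomorphism. At a point of $S$ with $r$ branches, the difference map on stalks is
\[
(\Z/n)^r\oplus\Z/n\to(\Z/n)^r,\qquad((x_b)_b,y)\mapsto(x_b-y)_b,
\]
which is surjective with the diagonal as kernel. So the sequence is exact everywhere. Finite morphisms have no higher direct images \cite[II.3.6]{Milne}, and $\Ho^1(-,\Z/n)$ vanishes on $\mathbb P^1_{\ol k}$ and on $S$. Taking cohomology therefore gives an exact sequence
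\[
(\Z/n)^{\pi_0(N)}\oplus(\Z/n)^S\to(\Z/n)^B\to\Ho^1(\ol D,\Z/n)\to0.
\]
It is $\Gamma_k$-equivariant because $\nu$, $\iota$, and $\beta$ are defined over $k$. A homomorphism $(\Z/n)^B\to\Z/n(-1)$ is the same as a function $B\to\Z/n(-1)$, and it kills the image of the first map exactly when that function is balanced.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $X$, $H$, and $U$ be as in the theorem. The surface $\ol X$ is the blow-up of $\mathbb P^2$ in six points \cite[\S24]{Manin}. Hence it is simply connected, so $\Ho^1(\ol X,\Z/n)=0$, and it has $\Br(\ol X)=0$ \cite[\S\S6.1--6.2]{CTS}.

\begin{lem}\label{lem:dual}
There is an isomorphism of $\Gamma_k$-modules
\[
\Br(\ol U)[n]\cong\Hom\bigl(\Ho^1(\ol H,\Z/n),\,\Z/n(-1)\bigr).
\]
\end{lem}

\begin{proof}
Let $j\colon\ol U\to\ol X$ and $i\colon\ol H\to\ol X$ be the inclusions. As $\Ho^1(\ol X,\Z/n)=0$, the cohomology of $0\to j_!(\Z/n)\to\Z/n\to i_*(\Z/n)\to0$ gives an exact sequence
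\[
0\to\Ho^1(\ol H,\Z/n)\to\Ho^2_c(\ol U,\Z/n)\xrightarrow{j_!}\Ho^2(\ol X,\Z/n).
\]
The functor $\Hom(-,\Z/n(-1))$ is exact on $\Z/n$-modules. Applying it and using Theorem \ref{thm:PD}, we get an exact sequence of $\Gamma_k$-modules
\[
\Ho^2(\ol X,\mu_n)\xrightarrow{j^*}\Ho^2(\ol U,\mu_n)\to\Hom\bigl(\Ho^1(\ol H,\Z/n),\,\Z/n(-1)\bigr)\to0.
\]
It remains to identify the cokernel of $j^*$. For $Y=\ol X$ and $Y=\ol U$, Kummer theory gives compatible exact sequences of $\Gamma_k$-modules
\[
\Pic(Y)\to\Ho^2(Y,\mu_n)\to\Br(Y)[n]\to0.
\]
The group $\Pic(\ol X)$ surjects onto $\Ho^2(\ol X,\mu_n)$ because $\Br(\ol X)=0$, and onto $\Pic(\ol U)$ because $X$ is smooth. Thus the image of $j^*$ equals the image of $\Pic(\ol U)$, and its cokernel is $\Br(\ol U)[n]$.
\end{proof}

Say that $H$ is \emph{additive} if $\ol H$ is a conic with a tangent line, a cuspidal cubic, or three concurrent lines. If $H$ is not additive, define a $\Gamma_k$-set $T$ as follows:
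\begin{itemize}[itemsep=2pt,topsep=4pt]
\item in case (i), $T$ consists of the two geometric points of $\ell\cap C$;
\item in case (ii), it consists of the two branches at the node, or equivalently the two tangent directions;
\item in case (iii), it consists of the three lines.
\end{itemize}
For $g\in\Gamma_k$, let $\varepsilon(g)$ be the sign of the permutation that $g$ induces on $T$.

\begin{prop}\label{prop:torsion}
If $H$ is additive, then $\Br(\ol U)[n]=0$. Otherwise, there is an isomorphism of $\Gamma_k$-modules $\Br(\ol U)[n]\cong\Z/n(-1)\otimes\varepsilon$.
\end{prop}

\begin{proof}
Lines, conics, and irreducible singular cubics are rational curves. By Lemmas \ref{lem:curve} and \ref{lem:dual}, $\Br(\ol U)[n]$ is therefore the module of balanced functions on the set $B$ of branches of $\ol H$. If $H$ is additive, then each component of the normalisation contains just one branch, so every balanced function is zero.

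In the other cases we find a function $s\colon B\to\{\pm1\}$ with $s(gb)=\varepsilon(g)s(b)$, such that the balanced functions are exactly the $as$ with $a\in\Z/n(-1)$. Then $g(as)=\varepsilon(g)g(a)s$, so $a\mapsto as$ is the required isomorphism.

\medskip
\noindent\textbf{Case 1: a line and a conic meeting in two points $P$ and $Q$.}
There are four branches: $P_\ell,Q_\ell$ on the line and $P_C,Q_C$ on the conic. A function $f$ is balanced if and only if
\[
f(P_\ell)=-f(Q_\ell)=f(Q_C)=-f(P_C).
\]
Let $s$ be $1$ on $P_\ell,Q_C$ and $-1$ on $Q_\ell,P_C$. Each $g\in\Gamma_k$ preserves the line and the conic, so it fixes $s$ if it fixes $P$ and $Q$, and negates $s$ if it swaps them.

\medskip
\noindent\textbf{Case 2: a nodal cubic.}
Here $B=T=\{b_1,b_2\}$, and the only condition is $f(b_1)+f(b_2)=0$. Take $s(b_1)=1$ and $s(b_2)=-1$.

\medskip
\noindent\textbf{Case 3: a triangle with sides $\ell_1,\ell_2,\ell_3$.}
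Index the six branches by $\pi\in S_3$, letting $b_\pi$ be the point of $\ell_{\pi(1)}$ where it meets $\ell_{\pi(2)}$. The other branch above the same vertex is $b_{\pi\circ(12)}$, and the other branch on the same side is $b_{\pi\circ(23)}$. So $f$ is balanced if and only if
\[
f(b_{\pi\circ(12)})=f(b_{\pi\circ(23)})=-f(b_\pi)\qquad\text{for all }\pi\in S_3.
\]
Since $(12)$ and $(23)$ generate $S_3$, this says that $f(b_\pi)=\sgn(\pi)f(b_{\mathrm{id}})$. Take $s(b_\pi)=\sgn(\pi)$. If $g\ell_i=\ell_{\rho(i)}$ for all $i$, then $gb_\pi=b_{\rho\circ\pi}$, and so $s(gb_\pi)=\sgn(\rho)s(b_\pi)=\varepsilon(g)s(b_\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\ol U$ is smooth and integral, $\Br(\ol U)$ embeds in the Brauer group of its function field \cite[III.2.22]{Milne}, and so is torsion. By Proposition \ref{prop:torsion}, it vanishes when $H$ is additive.

Suppose that $H$ is not additive. Then $\Br(\ol U)[n]$ is cyclic of order $n$ for every $n$, so $\Br(\ol U)$ is isomorphic to $\Q/\Z$ as a group. Choose any group isomorphism
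\[
\Br(\ol U)\cong\Q/\Z(-1)\otimes\varepsilon .
\]
By Proposition \ref{prop:torsion}, each $g\in\Gamma_k$ acts on the $n$-torsion of both sides as multiplication by the same element of $(\Z/n)^\times$. The chosen isomorphism is therefore $\Gamma_k$-equivariant.

Finally, let $L$ be the splitting field of $T$, so that $\Gal(L/k)$ is a subgroup of $S_2$ or $S_3$. In the cases where the theorem asserts that $\Br(\ol U)\cong\Q/\Z(-1)$, this subgroup has order $1$ or $3$, and $\varepsilon$ is trivial. In the remaining cases $L$ contains the quadratic field $k(\sqrt d)$, so $\Gal(L/k)$ is generated by a transposition or equals $S_3$. Its only non-trivial homomorphism to $\{\pm1\}$ is then the sign. Hence $\varepsilon=\chi_d$, and \eqref{eq:Md} finishes the proof.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lem:dual} applies unchanged to any curve $H$ on a smooth projective geometrically rational surface. When $H$ is smooth, Poincar\'e duality on $H$ turns it into the familiar isomorphism $\Br(\ol U)[n]\cong\Ho^1(\ol H,\Z/n)$; compare \cite{CTW,BL}. Smooth and singular boundaries are thus covered by one formula.
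\end{rem}

\end{document}
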